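\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\modop}{\bigtriangleup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Modular curvature from the classical heat kernel]
{Modular Curvature of Toric Noncommutative Manifolds from the Classical Heat Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's local formula for the modular curvature of a
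toric noncommutative manifold, together with the full heat asymptotic on which
it rests. Duhamel's formula, applied to one eigenfunction of the Laplacian at a
time, reduces the problem to the heat kernel of the undeformed manifold. No
pseudodifferential calculus is used and no curvature tensor is computed. The
proof works in every dimension, and it exhibits each of the two modular
curvature functions as a single divided difference.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noncommutative space has no points at which to measure curvature, so its
local invariants are read from a spectrum. Given an algebra $\cA$ of
coordinates and an operator $P$ which plays the part of the Laplacian in
dimension $m$, one looks for an expansion
\begin{equation}\label{eq:intro-heat}
 \Tr(fe^{-tP})\sim\sum_{j\ge0}V_j(f,P)\,t^{(j-m)/2},
 \qquad f\in\cA,\quad t\searrow0 .
\end{equation}
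For the Laplacian of a closed Riemannian manifold, the density of $V_2$ is a
multiple of the scalar curvature. For conformal metrics on noncommutative two
tori, this density was found by Connes and Moscovici \cite{CM} and by
Fathizadeh and Khalkhali \cite{FK}, following the Gauss--Bonnet theorem of
\cite{CT}. It involves functions of the modular operator, whence the name
modular curvature. Lesch \cite{Le} explained these functions by divided
differences, and Lesch and Moscovici \cite{LM} made the computation feasible
by hand.

Liu \cite{Liu} extended the formula to the deformation $M_\Theta$
\cite{Ri,CL} of any even dimensional closed Riemannian manifold with an
isometric torus action. His operator is $P=k\Delta$, where the Weyl factor
$k\in C^\infty(M_\Theta)$ is positive and invertible. His proof deforms
Widom's global symbol calculus, builds a parametrix for the resolvent, expands
its third term, extracts the scalar curvature from the jets of a phase
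function, and integrates by means of the rearrangement lemma. There are now
more direct treatments of two related cases. Iochum and Masson \cite{IM} handle
matrix valued $k$, and hence rational noncommutative tori, by a Volterra series
in local coordinates. Sukochev and Zanin \cite{SZ} prove \eqref{eq:intro-heat}
on noncommutative tori by iterating the resolvent identity, and with van Nuland
\cite{NSZ} they compute the coefficients as multiple operator integrals. Both
treatments rest on plane waves, and neither covers a general $M_\Theta$.

We use the eigenfunctions of $\Delta$ instead, which are not changed by the
deformation. If $\Delta\varphi=\mu\varphi$, we write
\[
 k\Delta=\mu k+k(\Delta-\mu)
\]
and expand $e^{-tP}\varphi$ around the bounded operator $\mu k$. Each factor
$\Delta-\mu$ acts as a commutator with $\Delta$, so it costs $\mu^{1/2}$ rather
than $\mu$. This one estimate controls the remainder. The sum of each term over
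$\varphi$ is an integral of traces $\Tr(De^{-w\Delta})$, where $D$ is, up to
phases, an ordinary differential operator. These traces are given by the
Minakshisundaram--Pleijel expansion for the scalar Laplacian of $M$, which is
the only substantial theorem we quote.

The result is that \eqref{eq:intro-heat} holds for $P=k\Delta$ in every
dimension, and that the density $\cR$ of $V_2$ is given by
\begin{equation}\label{eq:main}
 (4\pi)^{m/2}\,\cR=k^{-m/2}K(\modop)(\nabla^2k)
 +k^{-m/2-1}G(\modop_{(1)},\modop_{(2)})(\nabla k\,\nabla k)
 +\tfrac16\,k^{1-m/2}\cS .
\end{equation}
Here $\cS$ is the scalar curvature of $M$, and indices are contracted with the
metric, so that $\nabla^2k=-\Delta k$. The modular operator is
$\modop(X)=k^{-1}Xk$, and $\modop_{(i)}$ is its action on the $i$-th factor.
The two functions are the divided differences
\begin{equation}\label{eq:KG}
 K(s)=F[1,1,s,s],\qquad G(s,t)=2F[1,1,s,st,st]
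\end{equation}
of
\begin{equation}\label{eq:F}
 F(\zeta)=\frac{4\,\zeta^{2-m/2}}{m(m-2)}\quad(m\ne2),\qquad
 F(\zeta)=-\zeta\log\zeta\quad(m=2).
\end{equation}
For even $m$ this is the main theorem of \cite{Liu}. We recover the expressions
given there term by term, except for two signs which have to be corrected in
the arXiv text; see Remark \ref{rem:signs}. We do not reconstruct Liu's symbol
calculus, which has other uses.

Several ingredients have precedents. The expansion around the leading
coefficient follows the pattern of \cite{IM,SZ}. Iterated commutators were used
in spectral asymptotics by Agmon and Kannai \cite{AK} and by Polterovich
\cite{Po}. That traces survive the deformation is observed in \cite[\S2]{Liu}.
Our use of divided differences follows \cite{Le}, and on flat tori the
intermediate formulas \eqref{eq:K}, \eqref{eq:G} appear in \cite[\S3]{NSZ}.
Explicit formulas in all dimensions were obtained through hypergeometric
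functions in \cite{Liu2}, and the last step, which collapses the sums, was
suggested by Chan's form of the derivative expansion (see \cite{Sa}). Our
contribution is the reduction to the classical heat kernel, which gives the
existence of the expansion and its coefficients at once, on curved manifolds
and for all $\Theta$.

Section \ref{sec:def} sets up the deformation and computes the heat traces of
iterated commutators. Section \ref{sec:heat} proves \eqref{eq:intro-heat}, and
Section \ref{sec:mod} proves \eqref{eq:main}. Two short lemmas of analysis are
proved in the appendices.

\section{Deformation along $\T^n$}\label{sec:def}

Throughout, $M$ is a closed Riemannian manifold of dimension $m\ge1$ with an
isometric action of $\T^n$, and $\nu=m/2$. We write $\nabla$ for the
Levi-Civita connection, $\Delta\ge0$ for the scalar Laplacian, and
$\nabla^2a=-\Delta a$ for the trace of the Hessian. We fix a real skew
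symmetric $n\times n$ matrix $\Theta$ and put
$\chi(r,l)=e^{\pi i\langle r,\Theta l\rangle}$ for $r,l\in\Z^n$.

\subsection{Deformation of functions and one-forms}

A smooth tensor field $a$ is the sum of its isotypical components $a_r$,
$r\in\Z^n$. We call it homogeneous of degree $r$ if $a=a_r$. Integration by
parts on $\T^n$ gives
$\|a_r\|_{C^q}\le C(1+|r|)^{-n-1}\|a\|_{C^{q+n+1}}$, so the norms
$\|a\|_q=\sum_r\|a_r\|_{C^q}$ define the $C^\infty$ topology.

\begin{defn}\label{def:deform}
Let $B$ be an equivariant multilinear differential operator on tensor fields.
Its deformation is
\[
 (a_0,\dots,a_j)\mapsto\sum_{r_0,\dots,r_j}\omega(r_0,\dots,r_j)\,
 B\big((a_0)_{r_0},\dots,(a_j)_{r_j}\big),\qquad
 \omega(r_0,\dots,r_j)=\prod_{i<i'}\chi(r_i,r_{i'}).
\]
The algebra $\cA=C^\infty(M_\Theta)$ is $C^\infty(M)$ with the deformation of
the pointwise product.
\end{defn}

The deformed map is continuous because $|\omega|=1$. We also deform the
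products of a function with a one-form, and the bilinear metric pairing of two
one-forms. All deformed products are written by juxtaposition. Since $\chi$ is
a bicharacter and $\nabla$ preserves degrees, an expression made of products
and derivatives of $a_0,\dots,a_j$, in this order, deforms into the same
expression with deformed products. In particular the deformed products are
associative and obey the Leibniz rule.

The algebra $\cA$ acts on $L^2(M)$ by left multiplication. The operator of $a$
is $\sum_ra_rW_r$, where $a_r$ acts by ordinary multiplication and $W_r$ is the
unitary equal to $\chi(r,l)$ in degree $l$. Each $W_r$ commutes with $\Delta$,
so $a$ is bounded on every Sobolev space $H^q$.

\subsection{Iterated commutators}

For $a=(a_0,\dots,a_j)\in\cA^{j+1}$, define operators on $C^\infty(M)$ by
\[
 T_0(a_0)=a_0,\qquad
 T_j(a_0,\dots,a_j)=a_0\,[\Delta,T_{j-1}(a_1,\dots,a_j)].
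\]
Fix an orthonormal basis $\{\varphi\}$ of $L^2(M)$ made of homogeneous
eigenfunctions of $\Delta$, and let $\mu$ denote the eigenvalue of $\varphi$.
Then
\begin{equation}\label{eq:T-phi}
 T_j(a)\varphi=a_0(\Delta-\mu)a_1\cdots(\Delta-\mu)a_j\varphi .
\end{equation}
A superscript $0$ will indicate the undeformed case $\Theta=0$. If the $a_i$
are homogeneous of degrees $r_i$ and $\varphi$ has degree $l$, then
\begin{equation}\label{eq:phase}
 T_j(a)\varphi=\omega(r_0,\dots,r_j)\,\chi(r_0+\dots+r_j,l)\,T^0_j(a)\varphi .
\end{equation}

\begin{lem}\label{lem:order}
We have $\|T_j(a)\varphi\|\le C_j(1+\mu)^{j/2}\prod_i\|a_i\|_{2j}$.
\end{lem}

\begin{proof}
A commutator with $\Delta$ raises the order of a scalar differential operator
by at most one. So $T_j^0(a)$ has order at most $j$, and its coefficients are
bounded by $C\prod_i\|a_i\|_{C^{2j}}$. Also
$\|\varphi\|_{H^j}\le C(1+\mu)^{j/2}$. Apply \eqref{eq:phase} and sum over the
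degrees $r_i$.
\end{proof}

\subsection{Heat traces of the commutators}

We recall the Minakshisundaram--Pleijel expansion of the kernel $p_t$ of
$e^{-t\Delta}$; see \cite[\S2.5]{BGV}, and \cite[\S4.1]{Gi} for the value of
$\Phi_1$. Near the diagonal there are smooth functions $\Phi_i$ such that
\begin{equation}\label{eq:MP}
 p_t(x,y)\sim(4\pi t)^{-\nu}e^{-d(x,y)^2/4t}\sum_{i\ge0}t^i\Phi_i(x,y),
 \qquad \Phi_0=1+O(d^2),\quad\Phi_1(y,y)=\tfrac16\cS(y).
\end{equation}
This means that, for any $q$ and $L$, all sufficiently long partial sums differ
from $p_t$ by $O(t^L)$ in the $C^q$ norm. In particular
$\Tr e^{-t\Delta}=O(t^{-\nu})$. Since
$(1+\mu)^{j/2}\le Ct^{-j/2}e^{t\mu/2}$ for bounded $t>0$, it follows that for
such $t$
\begin{equation}\label{eq:count}
 \sum_\varphi(1+\mu)^{j/2}e^{-t\mu}\le C\,t^{-\nu-j/2}.
\end{equation}

\begin{prop}\label{prop:trace}
There are continuous multilinear maps $B_{j,i}:\cA^j\to\cA$ such that, for
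every $\theta<\pi/2$,
\begin{equation}\label{eq:trace}
 \Tr\big(T_j(a)e^{-w\Delta}\big)\sim(4\pi w)^{-\nu}
 \sum_{i\in\Z,\ i\ge-j/2}w^i\int_Ma_0\,B_{j,i}(a_1,\dots,a_j)
\end{equation}
as $w\to0$ with $|\arg w|\le\theta$, uniformly for $a$ in bounded subsets of
$\cA^{j+1}$. Moreover
\begin{equation}\label{eq:B}
 B_{0,1}=\tfrac16\cS,\qquad B_{1,0}(a_1)=-\nabla^2a_1,\qquad
 B_{2,-1}(a_1,a_2)=-2\,(a_1\nabla^2a_2+\nabla a_1\nabla a_2).
\end{equation}
\end{prop}

\begin{proof}
First let $\Theta=0$ and $w>0$. To find the trace, apply $T^0_j(a)$ to
\eqref{eq:MP} in the variable $x$, put $x=y$, and integrate. As $d^2$ vanishes
to second order on the diagonal, each factor $w^{-1}$ coming from the Gaussian
uses up two derivatives. This gives \eqref{eq:trace}, with remainders bounded
by constants times $\prod_i\|a_i\|_{C^{2j}}$ times the appropriate power of
$w$. The coefficients $B^0_{j,i}$ are multilinear differential operators, and
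they are equivariant because the torus acts by isometries. On the diagonal,
\[
 (4\pi w)^\nu p_w=1+\tfrac w6\cS+O(w^2),\qquad
 (4\pi w)^\nu\nabla_\alpha p_w=O(w),\qquad
 (4\pi w)^\nu\nabla_\alpha\nabla_\beta p_w=-\frac{g_{\alpha\beta}}{2w}+O(1).
\]
So \eqref{eq:B} follows from
\[
 T_1^0=-a_0\nabla^2a_1-2a_0(\nabla^\alpha a_1)\nabla_\alpha,\qquad
 T_2^0=4a_0\big(\nabla^\alpha(a_1\nabla^\beta a_2)\big)
 \nabla_\alpha\nabla_\beta+\text{lower order}.
\]

Now let $\Theta$ be arbitrary, and let $B_{j,i}$ be the deformation of
$B^0_{j,i}$. For homogeneous $a_i$, the number
$\langle T_j^0(a)\varphi,\varphi\rangle$ vanishes unless $r_0+\dots+r_j=0$. By
\eqref{eq:phase}, the deformation therefore multiplies the trace by
$\omega(r_0,\dots,r_j)$. It does the same to each term on the right of
\eqref{eq:trace}. Summing over the degrees proves the proposition for $w>0$.

Finally, fix $\theta'\in(\theta,\pi/2)$. Let $E_L(w)$ be $(4\pi w)^\nu$ times
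the difference between the trace and the terms with $i<L$. By Lemma
\ref{lem:order} and \eqref{eq:count}, the holomorphic function $w^{j/2}E_L(w)$
is bounded for $|w|\le1$, $|\arg w|\le\theta'$. It is $O(w^L)$ for $w>0$. By
the Phragm\'en--Lindel\"of principle (Lemma \ref{lem:PL}), it is
$O(|w|^{L(1-\theta/\theta')})$ for $|\arg w|\le\theta$, with the same
uniformity in $a$. Since $L$ is arbitrary, \eqref{eq:trace} follows.
\end{proof}

\section{Heat kernel asymptotic}\label{sec:heat}

\subsection{Weyl factors}

\begin{defn}
A Weyl factor is an element $k\in\cA$ which is positive and invertible as an
operator on $L^2(M)$. Its Laplacian is $P=k\Delta$, with domain $H^2$.
\end{defn}

The operator $P$ is self-adjoint and nonnegative for the equivalent inner
product $\langle k^{-1}\,\cdot\,,\cdot\,\rangle$. Hence $e^{-tP}$ is defined,
and bounded uniformly in $t\ge0$.

Fix a circle $\gamma$ around the spectrum of $k$ lying in a half-plane
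$\re\zeta\ge c>0$. By Lemma \ref{lem:resolvent}, the resolvent $(\zeta-k)^{-1}$
is a continuous function on $\gamma$ with values in $\cA$. We write
$\rho_i=(\zeta_i-k)^{-1}$, and $\oint$ for $\frac1{2\pi i}\int_\gamma d\zeta_i$
taken in all the variables $\zeta_i$ present. Thus
$h(k)=\oint h(\zeta_0)\rho_0$ belongs to $\cA$ for $h$ holomorphic on the right
half-plane. Let
$\Sigma_j=\{\sigma\in[0,1]^{j+1}:\sigma_0+\dots+\sigma_j=1\}$, with the measure
$d\sigma_1\cdots d\sigma_j$, and put $\sigma\cdot\zeta=\sum_i\sigma_i\zeta_i$.
These convex combinations stay in the disc bounded by $\gamma$, hence in a
sector $|\arg w|\le\theta<\pi/2$.

\subsection{Duhamel's formula on an eigenfunction}

\begin{prop}\label{prop:duhamel}
The operator $e^{-tP}$ is of trace class for $t>0$. For $f\in\cA$ and $N>m$, as
$t\searrow0$,
\begin{multline*}
 \Tr(fe^{-tP})=\sum_{j<N}(-t)^j\int_{\Sigma_j}\oint\zeta_0\cdots\zeta_{j-1}
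 \Tr\big(T_j(f\rho_0,\rho_1,\dots,\rho_j)\,e^{-t(\sigma\cdot\zeta)\Delta}\big)\\
 +O(t^{N/2-\nu}).
\end{multline*}
\end{prop}

\begin{proof}
For each basis vector $\varphi$, define smooth functions on $M$ by
\[
 u_0(t)=e^{-t\mu k}\varphi,\qquad
 u_j(t)=-\int_0^te^{-(t-\tau)\mu k}\,k(\Delta-\mu)\,u_{j-1}(\tau)\,d\tau .
\]
Then $(\partial_t+\mu k)u_j=-k(\Delta-\mu)u_{j-1}$, with $u_{-1}=0$. So the sum
$v=u_0+\dots+u_{N-1}$ satisfies $v(0)=\varphi$ and
$(\partial_t+P)v=k(\Delta-\mu)u_{N-1}$. Hence
\begin{equation}\label{eq:error}
 v(t)-e^{-tP}\varphi=\int_0^te^{-(t-\tau)P}\,k(\Delta-\mu)\,u_{N-1}(\tau)\,d\tau .
\end{equation}
Unwind the recursion, and write each factor $e^{-xk}k$, and the last factor
$e^{-xk}$, as a Cauchy integral. By \eqref{eq:T-phi},
\begin{equation}\label{eq:uj}
 u_j(t)=(-t)^j\int_{\Sigma_j}\oint\zeta_0\cdots\zeta_{j-1}\,
 e^{-t(\sigma\cdot\zeta)\mu}\;T_j(\rho_0,\dots,\rho_j)\varphi .
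\end{equation}
Applying $k(\Delta-\mu)$ replaces $T_j(\rho_0,\dots,\rho_j)$ by
$T_{j+1}(k,\rho_0,\dots,\rho_j)$. Lemma \ref{lem:order} therefore gives
\[
 \|k(\Delta-\mu)u_{N-1}(\tau)\|\le C\tau^{N-1}(1+\mu)^{N/2}e^{-c\tau\mu},
\]
with $C$ independent of $\varphi$ and $\tau$. By \eqref{eq:error} and
\eqref{eq:count}, for bounded $t$,
\[
 \sum_\varphi\|v(t)-e^{-tP}\varphi\|\le C\int_0^t\tau^{N/2-\nu-1}d\tau
 =O(t^{N/2-\nu}).
\]
In the same way $\sum_\varphi\|u_j(t)\|<\infty$. Thus
$\sum_\varphi\|e^{-tP}\varphi\|<\infty$, and $e^{-tP}$ is of trace class. It
remains to insert \eqref{eq:uj} in $\sum_\varphi\langle fv(t),\varphi\rangle$.
\end{proof}

Now apply Proposition \ref{prop:trace} with $w=t(\sigma\cdot\zeta)$. The
parameters $\sigma$ and $\zeta$ range over compact sets, so the expansion can
be integrated term by term. The term with indices $j,i$ carries the power
$t^{l-\nu}$, where $l=i+j$, and the condition $i\ge-j/2$ reads $j\le2l$. As $N$
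is arbitrary, we obtain the following.

\begin{thm}\label{thm:heat}
For every Weyl factor $k$ and every $f\in\cA$,
\[
 \Tr(fe^{-tk\Delta})\sim(4\pi t)^{-\nu}\sum_{l\ge0}t^l\int_MfA_l
 \qquad(t\searrow0),
\]
where $A_l\in\cA$ is given by
\begin{equation}\label{eq:Al}
 A_l=\sum_{j=0}^{2l}(-1)^j\int_{\Sigma_j}\oint\zeta_0\cdots\zeta_{j-1}\,
 (\sigma\cdot\zeta)^{l-j-\nu}\,\rho_0\,B_{j,l-j}(\rho_1,\dots,\rho_j).
\end{equation}
\end{thm}

\section{Modular curvature}\label{sec:mod}

\begin{defn}
The modular curvature of $k$ is the element $\cR\in\cA$ such that
$V_2(f,k\Delta)=\int_Mf\cR$ for all $f\in\cA$. That is,
$\cR=(4\pi)^{-\nu}A_1$.
\end{defn}

\subsection{Divided differences and the modular operator}

For $h$ holomorphic on the right half-plane and nodes $x_i$ inside $\gamma$,
the divided difference is given by the formulas of Cauchy and
Hermite--Genocchi:
\begin{equation}\label{eq:dd}
 h[x_0,\dots,x_p]=\oint\frac{h(\zeta)}{(\zeta-x_0)\cdots(\zeta-x_p)}
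 =\int_{\Sigma_p}h^{(p)}(\sigma\cdot x).
\end{equation}
The first formula shows that differentiating in a node $x_i$ repeats that node.
It also gives the product rule
\begin{equation}\label{eq:leibniz}
 (\zeta h)[x_0,\dots,x_p]=x_p\,h[x_0,\dots,x_p]+h[x_0,\dots,x_{p-1}].
\end{equation}

We use the usual functional calculus for the modular operator (cf.\
\cite{Le}). In a product $X_1\cdots X_p$, let $k_0,\dots,k_p$ denote
multiplication by $k$ in the $p+1$ gaps around the factors. For $h$ holomorphic
in each variable inside $\gamma$,
\[
 h(k_0,\dots,k_p)(X_1\cdots X_p)
 =\oint h(\zeta_0,\dots,\zeta_p)\,\rho_0X_1\rho_1\cdots X_p\rho_p ,
\]
where the integrals are taken on a slightly smaller circle. The modular
operator on the $i$-th factor is $\modop_{(i)}=k_{i-1}^{-1}k_i$. Thus
$k^\alpha G(\modop_{(1)},\modop_{(2)})$ is the operator attached to the
function $x^\alpha G(y/x,z/y)$, and $k^\alpha K(\modop)$ is attached to
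$x^\alpha K(y/x)$.

A product function $h_0(x_0)\cdots h_p(x_p)$ gives
$h_0(k)X_1h_1(k)\cdots X_ph_p(k)$, and by Fubini's theorem the calculus
commutes with integration over $\gamma$ in a parameter. So a contour integral
of a product of resolvents and factors $X_i$ may be evaluated by treating $k$
as a separate scalar variable in each gap.

\subsection{The local formula}

Put $\psi(\zeta)=\zeta^{1-\nu}/(1-\nu)$ if $m\neq2$, and
$\psi(\zeta)=\log\zeta$ if $m=2$. Then $\psi'=\zeta^{-\nu}$ and
$\psi''=-\nu\zeta^{-\nu-1}$. For $l=1$ the sum \eqref{eq:Al} has three terms,
and \eqref{eq:B} and \eqref{eq:dd} turn it into
\begin{multline}\label{eq:A1}
 A_1=\tfrac16k^{1-\nu}\cS+\oint\zeta_0\,\psi[\zeta_0,\zeta_1]\,\rho_0\nabla^2\rho_1\\
 +\frac2\nu\oint\zeta_0\zeta_1\,\psi[\zeta_0,\zeta_1,\zeta_2]\,
 \rho_0\,(\rho_1\nabla^2\rho_2+\nabla\rho_1\nabla\rho_2).
\end{multline}
Differentiating $(\zeta-k)\rho=1$ gives
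\[
 \nabla\rho=\rho(\nabla k)\rho,\qquad
 \nabla^2\rho=\rho(\nabla^2k)\rho+2\rho(\nabla k)\rho(\nabla k)\rho .
\]
Substitute these in \eqref{eq:A1}, and write $x,y,z$ for $k$ in the successive
gaps. By \eqref{eq:dd}, each $\zeta_i$ integrates to a divided difference whose
nodes are the gaps in which $\rho_i$ occurs. The five resulting terms are as
follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
 \text{term in \eqref{eq:A1}}&\text{function}\\ \hline
 \rho_0\rho_1(\nabla^2k)\rho_1 & x\,\psi[x,x,y]\\
 \frac2\nu\,\rho_0\rho_1\rho_2(\nabla^2k)\rho_2 & \frac2\nu\,x^2\psi[x,x,x,y]\\ \hline
 2\,\rho_0\rho_1(\nabla k)\rho_1(\nabla k)\rho_1 & 2x\,\psi[x,x,y,z]\\
 \frac4\nu\,\rho_0\rho_1\rho_2(\nabla k)\rho_2(\nabla k)\rho_2
   & \frac4\nu\,x^2\psi[x,x,x,y,z]\\
 \frac2\nu\,\rho_0\rho_1(\nabla k)\rho_1\rho_2(\nabla k)\rho_2
   & \frac2\nu\,x\big(y\,\psi[x,x,y,y,z]+\psi[x,x,y,z]\big)
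\end{array}
\]
The last line uses \eqref{eq:leibniz} in the variable $\zeta_1$. For $p\ge1$,
the function $\psi[x_0,\dots,x_p]$ is homogeneous of degree $1-\nu-p$. So the
first two lines have degree $-\nu$, and the last three have degree $-\nu-1$.
Putting $(x,y,z)=(1,s,st)$, we obtain \eqref{eq:main} with
\begin{align}
 K(s)&=\psi[1,1,s]+\tfrac4m\,\psi[1,1,1,s],\label{eq:K}\\
 G(s,t)&=\big(2+\tfrac4m\big)\psi[1,1,s,st]+\tfrac4m\,s\,\psi[1,1,s,s,st]
 +\tfrac8m\,\psi[1,1,1,s,st].\label{eq:G}
\end{align}

These sums collapse. Euler's identity for homogeneous functions gives
\begin{align*}
 2\psi[1,1,1,s]+s\,\psi[1,1,s,s]&=-(\nu+1)\,\psi[1,1,s],\\
 2\psi[1,1,1,s,st]+s\,\psi[1,1,s,s,st]+st\,\psi[1,1,s,st,st]
 &=-(\nu+2)\,\psi[1,1,s,st].
\end{align*}
Hence, by \eqref{eq:leibniz},
\begin{align*}
 -\nu K(s)&=\psi[1,1,s]+s\,\psi[1,1,s,s]=(\zeta\psi)[1,1,s,s],\\
 -\tfrac\nu2\,G(s,t)&=\psi[1,1,s,st]+st\,\psi[1,1,s,st,st]
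 =(\zeta\psi)[1,1,s,st,st].
\end{align*}
Since $-\zeta\psi/\nu$ is the function $F$ of \eqref{eq:F}, the proof of the
main theorem is complete.

\begin{thm}\label{thm:main}
Let $M$ be a closed Riemannian manifold of dimension $m$ with an isometric
action of $\T^n$, let $\Theta$ be a real skew symmetric matrix, and let
$k\in C^\infty(M_\Theta)$ be a Weyl factor. Then the modular curvature of
$k\Delta$ is given by \eqref{eq:main}. The functions $K$ and $G$ are given by
\eqref{eq:K} and \eqref{eq:G}, or equivalently by \eqref{eq:KG}.
\end{thm}

\subsection{Dimensions two and four}

For $m=4$ the function $F$ is constant, so both divided differences vanish.

\begin{cor}
If $m=4$, then $\cR=\frac16(4\pi)^{-2}k^{-1}\cS$.
\end{cor}

For $m=2$, evaluating \eqref{eq:KG} by residues gives
\begin{align*}
 K(s)&=\frac{(s+1)\log s-2(s-1)}{(s-1)^3},\\
 -\tfrac12G(s,t)&=\frac{\log s}{s(s-1)^2(t-1)^2}
 -\frac{(2st^2-st-1)\log(st)}{s(t-1)^2(st-1)^3}
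 -\frac{st-2s+1}{s(s-1)(t-1)(st-1)^2}.
\end{align*}
In this dimension $\psi[1,s]=\log s/(s-1)$. So \eqref{eq:K} and \eqref{eq:G}
also express $K$ and $G$ by divided differences of order at most three of this
modified logarithm.

\subsection{Comparison with \cite{Liu}}

For even $m$, Liu states his theorem in terms of the functions
\[
 H_{p,q,l}(s,t)=
 \begin{cases}
 \displaystyle\int_0^\infty
 \frac{r^{p+q+l-2}\,dr}{(r+1)^p(sr+1)^q(str+1)^l},&m=2,\\[3ex]
 \displaystyle\Big(\frac d{du}\Big)^{\nu-2}\Big|_{u=0}\,
 \frac1{(1-u)^p(s-u)^q(st-u)^l},&m\ge4,
 \end{cases}
\]
and $K_{p,q}=H_{p,q,0}$.

\begin{cor}\label{cor:liu}
For even $m$,
\[
 \cR=\frac{\Vol(S^{m-1})}{(2\pi)^m}\Big(k^{-\nu}\mathcal K(\modop)(\nabla^2k)
 +k^{-\nu-1}\mathcal G(\modop_{(1)},\modop_{(2)})(\nabla k\,\nabla k)
 +c_mk^{1-\nu}\cS\Big),
\]
where $c_m=(\nu-1)!/12$ and
\[
 \mathcal K=\tfrac12\big(\tfrac4mK_{3,1}-K_{2,1}\big),\qquad
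 \mathcal G=\tfrac12\big((2+\tfrac4m)H_{2,1,1}-\tfrac4m\,sH_{2,2,1}
 -\tfrac8mH_{3,1,1}\big).
\]
\end{cor}

\begin{proof}
The divided difference of $(\zeta-u)^{-1}$ at $N$ nodes $x_i$ is
$(-1)^{N-1}\prod_i(x_i-u)^{-1}$. For $m\ge4$ we have
$(\nu-1)!\,\psi=-\partial_u^{\nu-2}|_{u=0}(\zeta-u)^{-1}$. For $m=2$ we have
$\psi=\int_0^\infty\big((1+u)^{-1}-(\zeta+u)^{-1}\big)du$, and we substitute
$u=1/r$. In both cases it follows that
\[
 H_{p,q,l}=(-1)^{p+q+l}(\nu-1)!\;
 \psi[\,\underbrace{1,\dots,1}_p,\underbrace{s,\dots,s}_q,
 \underbrace{st,\dots,st}_l\,].
\]
Now use \eqref{eq:K}, \eqref{eq:G} and
$\Vol(S^{m-1})(2\pi)^{-m}=2(4\pi)^{-\nu}/(\nu-1)!$.
\end{proof}

\begin{rem}\label{rem:signs}
Corollary \ref{cor:liu} is the formula of \cite[\S7]{Liu}, with two
corrections to the arXiv text. Both are forced by the commutative case.
\begin{enumerate}[(1)]
\item The function $\mathcal G$ is printed there with the opposite overall
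sign. Take $\Theta=0$ and $M$ a flat two torus. Then $k\Delta$ is the Laplacian
of the metric $k^{-1}g$, so
\[
 24\pi\,\cR=\nabla^2\log k=k^{-1}\nabla^2k-k^{-2}|\nabla k|^2 .
\]
This requires $\mathcal K(1)=\frac1{12}$ and $\mathcal G(1,1)=-\frac1{12}$,
which are our values. The printed formulas give $\mathcal G(1,1)=+\frac1{12}$.
Our sign also agrees with \cite[\S3]{NSZ} on flat noncommutative tori.
\item The evaluation of $c_m$ there carries an extra factor $(-1)^{m/2}$ for
$m\ge6$. The case $k=1$ shows that $c_m$ is positive.
\end{enumerate}
\end{rem}

\appendix

\section{Smoothness of the resolvent of $k$}

The stability of $\cA$ under holomorphic functional calculus is known (cf.\
\cite{Ya}). Here is a direct proof of what we need.

\begin{lem}\label{lem:resolvent}
Let $k\in\cA$. For $\zeta$ outside the spectrum of $k$ on $L^2(M)$, the
operator $(\zeta-k)^{-1}$ belongs to $\cA$ and depends continuously on $\zeta$
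in the $C^\infty$ topology.
\end{lem}

\begin{proof}
Fix $q\ge1$. For $0<\varepsilon\le1$, the operator $J=1+\varepsilon\Delta^q$ is
an isomorphism from $H^{2q}$ onto $L^2$. The commutator
$[\Delta^q,k]=\sum_r[\Delta^q,k_r]W_r$ is bounded from $H^{2q-1}$ to $L^2$, so
\[
 \|JkJ^{-1}-k\|=\varepsilon\,\|[\Delta^q,k]J^{-1}\|
 \le C\sup_{\mu\ge0}\frac{\varepsilon(1+\mu)^{q-1/2}}{1+\varepsilon\mu^q}
 =O(\varepsilon^{1/(2q)}).
\]
Thus $\zeta-JkJ^{-1}$ is invertible on $L^2$ for small $\varepsilon$, which
says that $\zeta-k$ is invertible on $H^{2q}$. Consequently the function
$\rho=(\zeta-k)^{-1}1$ lies in every $H^{2q}$ and is continuous in $\zeta$
there. By the Sobolev embedding the same holds in $C^\infty(M)$. Since
$(\zeta-k)\rho=1$ in $\cA$, left multiplication by $\rho$ is the resolvent.
\end{proof}

\section{From real to complex times}

\begin{lem}\label{lem:PL}
Let $0<\theta'<\pi/2$ and $L\geq0$. Let $h$ be holomorphic near the sector
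$\{0<|w|\le1,\ |\arg w|\le\theta'\}$. Suppose that $|h|\le C$ on this sector
and that $|h(w)|\le Cw^L$ for $0<w\le1$. Then
$|h(w)|\le C|w|^{L(1-|\arg w|/\theta')}$ on the sector.
\end{lem}

\begin{proof}
On the half-strip $z=x+iy$, $x\ge0$, $0\le y\le\theta'$, consider
\[
 H(z)=h(e^{-z})\exp\Big(Lz+\frac{iLz^2}{2\theta'}\Big),\qquad
 |H(z)|=|h(e^{-z})|\,e^{Lx(1-y/\theta')}.
\]
We have $|H|\le C$ on the three sides and $|H|\le Ce^{Lx}$ inside. Apply the
maximum principle to $H(z)e^{-\varepsilon z^2}$ and let $\varepsilon\to0$. This
gives $|H|\le C$ throughout, which is the claim for $\arg w\le0$. For the other
half of the sector, replace $h(w)$ by $\overline{h(\bar w)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Agmon and Y. Kannai, \emph{On the asymptotic behavior of
spectral functions and resolvent kernels of elliptic operators}, Israel J.
Math. 5 (1967), 1--30.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and
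Dirac operators}, Springer, 1992.

\bibitem{CL} A. Connes and G. Landi, \emph{Noncommutative manifolds, the
instanton algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001),
141--159.

\bibitem{CM} A. Connes and H. Moscovici, \emph{Modular curvature for
noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014), 639--684.

\bibitem{CT} A. Connes and P. Tretkoff, \emph{The Gauss--Bonnet theorem for the
noncommutative two torus}, in: Noncommutative geometry, arithmetic, and related
topics, Johns Hopkins Univ. Press, 2011, 141--158.

\bibitem{FK} F. Fathizadeh and M. Khalkhali, \emph{Scalar curvature for the
noncommutative two torus}, J. Noncommut. Geom. 7 (2013), 1145--1183.

\bibitem{Gi} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the
Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{IM} B. Iochum and T. Masson, \emph{Heat asymptotics for nonminimal
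Laplace type operators and application to noncommutative tori},
arXiv:1707.09657.

\bibitem{Le} M. Lesch, \emph{Divided differences in noncommutative geometry:
rearrangement lemma, functional calculus and expansional formula},
arXiv:1405.0863.

\bibitem{LM} M. Lesch and H. Moscovici, \emph{Modular curvature and Morita
equivalence}, Geom. Funct. Anal. 26 (2016), 818--873.

\bibitem{Liu} Y. Liu, \emph{Modular curvature for toric noncommutative
manifolds}, arXiv:1510.04668.

\bibitem{Liu2} Y. Liu, \emph{Hypergeometric function and modular curvature I.
Hypergeometric functions in heat coefficients}, arXiv:1810.09939.

\bibitem{NSZ} T. van Nuland, F. Sukochev and D. Zanin, \emph{Local invariants
of conformally deformed non-commutative tori II: multiple operator integrals},
arXiv:2303.04686.

\bibitem{Po} I. Polterovich, \emph{Heat invariants of Riemannian manifolds},
Israel J. Math. 119 (2000), 239--252.

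\bibitem{Ri} M. A. Rieffel, \emph{Deformation quantization for actions of
$\mathbb R^d$}, Mem. Amer. Math. Soc. 106 (1993), no. 506.

\bibitem{Sa} L. L. Salcedo, \emph{Derivative expansion of the heat kernel in
curved space}, arXiv:0706.1875.

\bibitem{SZ} F. Sukochev and D. Zanin, \emph{Local invariants of
non-commutative tori}, arXiv:1910.00758.

\bibitem{Ya} M. Yamashita, \emph{Connes--Landi deformation of spectral
triples}, Lett. Math. Phys. 94 (2010), 263--291.

\end{thebibliography}

\end{document}
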